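\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Av}{\mathop{\mathbb{E}}\nolimits}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\irr}{\mathrm{irr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Character varieties of intermediate growth]{Finitely presented groups with character varieties of intermediate growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every rational $\alpha$ with $1<\alpha<10/9$, we construct a finitely presented Kazhdan group $\Gamma$ such that $\dim X_n(\Gamma)$ grows like $n^{\alpha}$. This answers a question of I.~Rapinchuk. The main ingredient is that $O(N^{9/5+\varepsilon})$ commutation relations suffice to make $N$ complex matrices of arbitrary size simultaneously triangularizable.
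\end{abstract}

\maketitle

\section{Introduction}

For a finitely generated group $\Gamma$, write $R_n(\Gamma)$ for the affine variety of homomorphisms $\Gamma\to GL_n(\C)$, and $X_n(\Gamma)=R_n(\Gamma)/\!\!/GL_n$ for the {\it $n$-th character variety} (see \cite{LM}). The function $\varkappa(\Gamma,n)=\dim X_n(\Gamma)$ is always $O(n^2)$. In \cite{R1}, I.~Rapinchuk proved that it grows at least linearly unless it vanishes identically. He also obtained linear upper bounds for elementary Chevalley groups of higher rank over finitely generated commutative rings. He then asked whether anything lies between the linear and the quadratic case, that is, whether one can have
$$
\limsup_{n\to\infty}\frac{\varkappa(\Gamma,n)}{n}=\infty \quad\text{and}\quad \liminf_{n\to\infty}\frac{\varkappa(\Gamma,n)}{n^2}=0 .
$$
According to \cite{R1}, M.~Kassabov proposed to look for finitely generated examples by means of proalgebraic completions. We know of no published example. Our main result gives examples that are finitely presented.

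\vskip2mm
\noindent{\bf Theorem 1.} {\it Let $\alpha$ be a rational number with $1<\alpha<10/9$. There exists a finitely presented group $\Gamma$ with Kazhdan's property $(T)$ such that
$$
\varkappa(\Gamma,n)\sim (n/5)^{\alpha}\qquad (n\to\infty).
$$}

The recent construction of hyperbolic groups without nontrivial finite quotients (\cite{OA}, \cite{ST}) leads to the following strengthening. These two preprints are not used anywhere else in the paper.

\vskip2mm
\noindent{\bf Corollary.} {\it The group in Theorem 1 can be chosen to be word-hyperbolic.}
\vskip2mm

The group in Theorem 1 is the Steinberg group $\St_5(\Lambda)$ of the ring $\Lambda$ provided by our second result. Here $X_m^{\irr}(\Lambda)$ is the variety of isomorphism classes of irreducible representations $\Lambda\to M_m(\C)$.

\vskip2mm
\noindent{\bf Theorem 2.} {\it Let $\alpha$ be as in Theorem 1. There exist a finitely presented ring $\Lambda$ and integers $L,k_0\geq 2$ such that $X_m^{\irr}(\Lambda)$ is nonempty precisely when $m=k^L$ for a prime $k\geq k_0$. In that case $\dim X_m^{\irr}(\Lambda)=m^{\alpha}$.}
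\vskip2mm

For a finite-dimensional algebra, Drozd's tame--wild theorem \cite{Dr} implies that the number of parameters of $m$-dimensional modules grows either at most linearly or quadratically. Theorem 2 shows that there is no such dichotomy for semisimple modules over finitely presented algebras.

Let us explain why finite presentation is a serious constraint. In dimension $m$, a finite presentation amounts to $O(m^2)$ scalar equations. Suppose that they leave $N$ free parameters, with $N$ much larger than $m$. Replacing the parameters by matrices produces representations of larger dimension, and we must prevent these from forming families of quadratic size. One would like the equations to force the $N$ matrices to commute, but there are far too few equations for that. Indeed, by the Golod--Shafarevich theorem \cite{GS}, an algebra with $N$ generators and fewer than $N^2/4$ quadratic relations has exponential growth. Our third result shows that such an algebra can nevertheless have the same finite-dimensional simple modules as the polynomial ring.

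\vskip2mm
\noindent{\bf Theorem 3.} {\it Let $\varepsilon>0$. For every $N$, there is a set of $O_{\varepsilon}(N^{9/5+\varepsilon})$ pairs $(\lambda,\lambda')$ of complex linear forms in $N$ variables with the following property. If $x=(x_1,\dots,x_N)$ is a tuple of complex square matrices of any size, and $\lambda(x)$ commutes with $\lambda'(x)$ for each of these pairs, then $x_1,\dots,x_N$ are simultaneously triangularizable.}
\vskip2mm

This is false in positive characteristic. Given fewer than $\binom N2$ pairs, there is a nonzero alternating form $\beta$ vanishing on all of them, and in characteristic $p$ the relations $[x_i,x_j]=\beta_{ij}\cdot 1$ have a solution in matrices. Accordingly, our proof is analytic: it takes place in the symmetric space $GL_m(\C)/U(m)$. Its key step is an inequality between the gradients of the hyperk\"ahler potentials of two commuting nilpotent matrices (Proposition \ref{P:Kato}).

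Several of our tools come from earlier work. The potential in \S\ref{S:UP} is that of Kronheimer's metric on nilpotent orbits \cite{Kr}, in the finite-dimensional description of Kraft--Procesi \cite{KP} and Kobak--Swann \cite{KS}. The passage from rings to groups in \S\ref{S:T1} is in the spirit of Kassabov--Sapir \cite{KSa} and Rapinchuk \cite{R1}, \cite{R2}. The use of a sum of squares to extract entrywise products from a matrix product in \S\ref{S:T2} goes back to Behrend \cite{Be} and Strassen \cite{Str}. In \S\ref{S:T3} we combine an uncertainty principle with expanders, as Indyk \cite{In} and Guruswami--Lee--Razborov \cite{GLR} did to construct almost Euclidean subspaces of $\ell_1$. We then apply an averaging argument of the type used by Wang \cite{Wa} and Izeki--Nayatani \cite{IN} to prove fixed point theorems.

We deduce Theorem 1 from Theorem 2 in \S\ref{S:T1}, and Theorem 2 from an explicit form of Theorem 3 in \S\ref{S:T2}. That explicit form is proved in \S\ref{S:T3}, using only the results of \S\S\ref{S:Prelim}--\ref{S:UP}.

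\section{Preliminaries on character varieties and Hermitian forms}\label{S:Prelim}

Rings are associative and unital, and representations are complex and finite-dimensional. For a finitely generated ring $\Lambda$, the varieties $R_m(\Lambda)$ and $X_m(\Lambda)$ are defined as for groups. In both settings, the points of $X_m$ correspond to the classes of completely reducible representations and are separated by traces. The irreducible classes form an open subset $X_m^{\irr}$.

\begin{lemma}[{\cite[Lemma 2.1]{R1}}]\label{L:Res}
If $\Delta$ has finite index in a finitely generated group $\Gamma$, then the fibers of the restriction map $X_n(\Gamma)\to X_n(\Delta)$ are finite.
\end{lemma}

Let $V$ be a complex vector space of dimension $m$, and let $\cP$ be the manifold of positive definite Hermitian forms on $V$. A point $p\in\cP$ determines an adjoint $x\mapsto x^*$ and a norm $\|x\|=\|x\|_p=(\tr xx^*)^{1/2}$ on $\End\,V$. We identify $T_p\cP$ with the space of $p$-self-adjoint operators, with inner product $\langle Z,Z'\rangle=\tr ZZ'$. The geodesic with initial vector $Z$ is $p_s(\cdot,\cdot)=p(e^{sZ}\cdot,\cdot)$. Then $\cP$ is a Hadamard manifold on which $GL(V)$ acts by isometries \cite[II.10]{BH}. Write $d$ for its distance and $\log_p\colon\cP\to T_p\cP$ for the inverse of the exponential map, which is $1$-Lipschitz.

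The adjoint of $z$ at $p_s$ is $e^{-sZ}z^*e^{sZ}$. Hence
\begin{equation}\label{E:Deriv}
\begin{gathered}
\partial_Z\tr(xz^*)=-\tr(x[Z,z^*]),\\
\nabla\|x\|^2=[x,x^*],\qquad (\nabla^2\|x\|^2)(Z,Z)=\|[Z,x]\|^2 .
\end{gathered}
\end{equation}
In particular, $\|x\|^2$ is a convex function on $\cP$, and $\|x\|_p\leq e^{d(p,q)}\|x\|_q$.

\begin{lemma}\label{L:Scale}
Let $S$ be a set of commuting nilpotent operators, let $p\in\cP$, and let $B\geq1$. There is $q\in\cP$ with $d(p,q)\leq 2m^2\log B$ and $\|x\|_q\leq\|x\|_p/B$ for all $x\in S$.
\end{lemma}
\begin{proof}
Choose a $p$-orthonormal basis in which $S$ is strictly upper triangular, and let $Z=\mathrm{diag}(1,\dots,m)$. Then $\|x\|_{p_s}^2\leq e^{-s}\|x\|_p^2$ for $s\geq0$. Take $s=2\log B$.
\end{proof}

For a nonempty closed convex set $Y\subset\cP$, let $\pi_Y$ be the nearest point projection, which is $1$-Lipschitz. The function $d(\cdot,Y)$ is convex, and its square is $C^1$ with gradient $-2\log_p\pi_Y(p)$ at $p$. For a finite family $S$ of commuting nilpotent operators, put
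\begin{gather*}
Y_S=\{p\in\cP\mid \|x\|_p\leq1\text{ for all }x\in S\},\\
\delta_S(p)=d(p,Y_S),\qquad v_S(p)=\log_p\pi_{Y_S}(p).
\end{gather*}
The set $Y_S$ is closed, convex and invariant under the centralizer of $S$. It is nonempty by Lemma \ref{L:Scale}. When $S=\{x\}$ we write $Y_x,\delta_x,v_x$.

\begin{lemma}\label{L:Mono}
Let $x$ be nilpotent.

{\rm(i)} If a nonempty closed convex set $Y$ is invariant under $\exp(\R x)$, then $\delta_x\circ\pi_Y\leq\delta_x$.

{\rm(ii)} If $z$ is nilpotent and commutes with $x$, then $\langle v_x,v_z\rangle\geq0$.

{\rm(iii)} If $x\in S$, then $\langle v_x,v_S\rangle\geq\delta_x^2$.
\end{lemma}
\begin{proof}
(i) The curve $s\mapsto\exp(sx)p$ has speed $\|x+x^*\|_p$, which equals $\sqrt2\,\|x\|_p$ because $\tr x^2=0$. Since $\pi_Y$ is $1$-Lipschitz and commutes with $\exp(sx)$, it does not increase this speed. So $\pi_Y(Y_x)\subset Y_x$, and the claim follows.

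(ii), (iii) By convexity, $\delta_x(q)\geq\delta_x(p)-\langle v_x(p),\log_pq\rangle/\delta_x(p)$ whenever $p\notin Y_x$. For (ii), take $q=\pi_{Y_z}(p)$ and use (i). For (iii), take $q=\pi_{Y_S}(p)$.
\end{proof}

\section{An uncertainty principle for commuting nilpotent matrices}\label{S:UP}

Let $x\in\End\,V$ be nilpotent. Put $V_j=x^jV$ and $\mathbf V=\bigoplus_{j\geq0}V_j$. Define $A,B\in\End\,\mathbf V$ as follows: $A\colon V_j\to V_{j+1}$ is induced by $x$, while $B\colon V_{j+1}\to V_j$ is the inclusion and $B|_{V_0}=0$. Then
\begin{equation}\label{E:Complex}
[B,A]=x\oplus0,
\end{equation}
where the first summand acts on $V_0=V$. For $p\in\cP$, set
$$
f_x(p)=\inf\,\bigl(\|A\|^2+\|B\|^2\bigr).
$$
The infimum is over all positive definite forms $p_j$ on $V_j$ for $j\geq1$, and the norms are computed in $p\oplus p_1\oplus p_2\oplus\cdots$.

\begin{lemma}\label{L:Pot}
The function $f_x$ is smooth and convex. At every point, $f_x$ and its gradient $T_x$ satisfy:

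{\rm(i)} $2\|x\|\leq f_x\leq2m^2\|x\|$;

{\rm(ii)} $\|T_x\|^2=2\|x\|^2$;

{\rm(iii)} if $z\in\End\,V$ commutes with $x$, then for every tangent vector $Z$,
$$
2\,|\tr(x[Z,z^*])|\leq\nabla^2f_x(Z,Z)+\langle T_x,[z,z^*]\rangle .
$$
\end{lemma}
\begin{proof}
We may assume that $x\neq0$. The maps $A\colon V_j\to V_{j+1}$ are surjective and the maps $B\colon V_{j+1}\to V_j$ are injective. So, for fixed $p$, a bound on $\|A\|^2+\|B\|^2$ confines $p_1,p_2,\dots$ successively to compact sets. By (\ref{E:Deriv}), the Hessian of $\|A\|^2+\|B\|^2$ in the direction $\mathbf Z=Z_0\oplus Z_1\oplus\cdots$ is
$$
Q(\mathbf Z)=\|[\mathbf Z,A]\|^2+\|[\mathbf Z,B]\|^2 .
$$
This is positive definite on the subspace $Z_0=0$, again by the surjectivity of $A$. Thus the infimum is attained at a unique point, which depends smoothly on $p$ by the implicit function theorem. We work at this point from now on. The function $f_x$ is smooth, and
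\begin{equation}\label{E:Real}
[A,A^*]+[B,B^*]=T_x\oplus0,\qquad \nabla^2f_x(Z,Z)=\min_{Z_0=Z}Q(\mathbf Z)\geq0 .
\end{equation}

(i) The lower bound holds because $x=BA|_{V_0}$. For the upper bound, test the infimum with $p_j=\|x\|^{-j}p|_{V_j}$.

(ii) For $s\in\C$, let $A_s=A+sB^*$ and $B_s=B-sA^*$. These have degrees $1$ and $-1$ with respect to the grading of $\mathbf V$. By (\ref{E:Complex}) and (\ref{E:Real}),
$$
[B_s,A_s]=(x+sT_x-s^2x^*)\oplus0 .
$$
Consequently, for $j\geq0$,
$$
\tr(B_sA_s|_{V_j})^2=\tr(A_sB_s|_{V_{j+1}})^2=\tr(B_sA_s|_{V_{j+1}})^2 .
$$
Since $V_m=0$, all these traces vanish. For $j=0$ this says that $\tr(x+sT_x-s^2x^*)^2=0$. The coefficient of $s^2$ gives (ii).

(iii) The operator $z$ preserves each $V_j$, so it induces an operator $\mathbf z$ on $\mathbf V$ commuting with $A$ and $B$. For any $U\in\End\,\mathbf V$, we have
$$
\|[\mathbf z^*,U]\|^2-\|[\mathbf z,U]\|^2=\tr\bigl([\mathbf z,\mathbf z^*][U,U^*]\bigr).
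$$
Summing over $U=A,B$ and using (\ref{E:Real}), we get
$$
\langle T_x,[z,z^*]\rangle=\|[\mathbf z^*,A]\|^2+\|[\mathbf z^*,B]\|^2 .
$$
On the other hand, if $Z_0=Z$, then (\ref{E:Complex}) and the Jacobi identity give
\begin{align*}
\tr(x[Z,z^*])&=\tr\bigl([B,A][\mathbf Z,\mathbf z^*]\bigr)\\
&=\tr\bigl([\mathbf Z,B][\mathbf z^*,A]\bigr)-\tr\bigl([\mathbf z^*,B][\mathbf Z,A]\bigr).
\end{align*}
Hence $2|\tr(x[Z,z^*])|\leq Q(\mathbf Z)+\langle T_x,[z,z^*]\rangle$. Now minimize over $\mathbf Z$.
\end{proof}

The next statement says that, on commuting nilpotent operators, $T_x$ behaves like an absolute value of $x$.

\begin{prop}\label{P:Kato}
If $x$ and $z$ are nilpotent and commute, then
$$
\langle T_x,T_z\rangle\geq2\,|\tr(xz^*)|
$$
at every point of $\cP$.
\end{prop}
\begin{proof}
Multiplying $z$ by a scalar of modulus one does not change $f_z$. It therefore suffices to show that $\psi=\langle T_x,T_z\rangle-2\,\mathrm{Re}\tr(xz^*)$ is nonnegative. Differentiating $\|T_z\|^2=2\|z\|^2$ in the direction $T_x$ gives $\nabla^2f_z(T_z,T_x)=\langle T_x,[z,z^*]\rangle$. Thus, by (\ref{E:Deriv}) and Lemma \ref{L:Pot}(iii),
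$$
\partial_{T_z}\psi=\nabla^2f_x(T_z,T_z)+\langle T_x,[z,z^*]\rangle+2\,\mathrm{Re}\tr(x[T_z,z^*])\geq0 .
$$
So $\psi$ does not increase along the flow of $-T_z$.

The speed of this flow is at most $f_z$, which decreases, so the flow exists for all positive time. Along it, $\int_0^\infty\|T_z\|^2\,ds<\infty$ because $f_z\geq0$. Hence $\liminf\|z\|=0$. Also $\|x\|$ does not increase, since $\langle T_z,[x,x^*]\rangle\geq0$ by Lemma \ref{L:Pot}(iii) with $Z=0$ and with $x,z$ interchanged. As $|\psi|\leq4\|x\|\|z\|$, the function $\psi$ tends to $0$ along a sequence of times. Its initial value is therefore nonnegative.
\end{proof}

We now derive an analogue of the uncertainty principle of Donoho and Stark \cite{DS}, in which $\delta_x^2$ plays the role of the size of a support.

\begin{thm}\label{T:UP}
Let $H$ be a complex $b\times b$ matrix with entries of modulus one and $H^*H=b\cdot1$, and let $\eta>0$. There is a constant $C=C(m,b,\eta)$ with the following property. For every family $S=(x_1,\dots,x_b)$ of commuting nilpotent operators on $V$, the operators $\hat x_j=\sum_iH_{ji}x_i$ satisfy
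$$
\delta_S^2\leq\eta\sum_i\delta_{x_i}^2+\frac1{\eta b}\sum_j\delta_{\hat x_j}^2+C\qquad\text{on }\cP .
$$
\end{thm}
\begin{proof}
In this proof, $C$ denotes various positive constants depending only on $m,b,\eta$. Fix $p\in\cP$, and let $\Sigma=\sum_i\delta_{x_i}(p)^2$ and $\hat\Sigma=\sum_j\delta_{\hat x_j}(p)^2$. Put
$$
\phi=\sqrt\eta\,\sum_if_{x_i}+\frac1{b\sqrt\eta}\sum_jf_{\hat x_j}.
$$
By Lemmas \ref{L:Scale} and \ref{L:Pot}(i), the convex set $\{\phi\leq1\}$ is nonempty, and $\delta_S\leq C$ on it. Let $q$ be the projection of $p$ to this set. It suffices to prove that
\begin{equation}\label{E:UP}
d(p,q)\leq\tfrac12\Bigl(\sqrt{\eta\Sigma}+\sqrt{\hat\Sigma/(\eta b)}\Bigr)+C .
\end{equation}

We may assume that $p\neq q$, so that $\phi(q)=1$. All norms and gradients will be taken at $q$. Let $\nu^2=\sum_i\|x_i\|^2$. Then $\sum_j\|\hat x_j\|^2=b\nu^2$, and $\nu\geq1/C$ by Lemma \ref{L:Pot}(i). The inequality $\|U+U'\|^2\geq4\langle U,U'\rangle$ and Proposition \ref{P:Kato} yield
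\begin{equation}\label{E:Grad}
\|\nabla\phi\|^2\geq\frac8b\sum_{i,j}|\tr(x_i\hat x_j^*)|\geq\frac8b\sum_j\|\hat x_j\|^2=8\nu^2 .
\end{equation}
In particular $\nabla\phi\neq0$, so $\log_qp$ is a positive multiple of $\nabla\phi$.

Let $z\neq0$ be one of the $x_i$ or $\hat x_j$. Applying Lemma \ref{L:Scale} at $\pi_{Y_z}(p)$, we find a point $p'$ with
$$
\|z\|_{p'}\leq\|z\|/m^2,\qquad d(p,p')\leq\delta_z(p)+2m^2\log^+(m^2/\|z\|).
$$
Then $f_z(p')\leq f_z(q)$, so $\langle\log_qp',T_z\rangle\leq0$ by convexity. Since $\log_q$ is $1$-Lipschitz and $s\log^+(m^2/s)$ is bounded for $s>0$,
$$
\langle\log_qp,T_z\rangle\leq d(p,p')\,\|T_z\|\leq\sqrt2\,\|z\|\,\delta_z(p)+C .
$$
Sum these inequalities with the weights appearing in $\phi$ and apply the Cauchy--Schwarz inequality. This gives
$$
d(p,q)\,\|\nabla\phi\|\leq\sqrt2\,\nu\Bigl(\sqrt{\eta\Sigma}+\sqrt{\hat\Sigma/(\eta b)}\Bigr)+C .
$$
Together with (\ref{E:Grad}) and $\nu\geq1/C$, this proves (\ref{E:UP}).
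\end{proof}

\section{Proof of Theorem 1}\label{S:T1}

Recall that $\St_5(\Lambda)$ has generators $x_{ij}(a)$, for $1\leq i\neq j\leq5$ and $a\in\Lambda$, which are additive in $a$ and satisfy
$$
[x_{ij}(a),x_{jl}(b)]=x_{il}(ab)\ \ (i\neq l),\qquad [x_{ij}(a),x_{hl}(b)]=1\ \ (j\neq h,\ i\neq l).
$$
A representation $\phi\colon\Lambda\to M_m(\C)$ gives a homomorphism $F_\phi\colon\St_5(\Lambda)\to SL_{5m}(\C)$ sending $x_{ij}(a)$ to $1+e_{ij}\otimes\phi(a)$.

\begin{prop}\label{P:St}
Let $\Lambda$ be a finitely generated ring, $\Gamma=\St_5(\Lambda)$, and $n\geq1$. There is a finite-index subgroup $\Delta\subset\Gamma$ with the following property. Every completely reducible $\rho\colon\Gamma\to GL_n(\C)$ agrees on $\Delta$ with $\sigma\circ(F_{\phi_1},\dots,F_{\phi_s})$, for some $s\geq0$, some irreducible representations $\phi_\nu\colon\Lambda\to M_{m_\nu}(\C)$ with $5\sum m_\nu\leq n$, and some morphism of algebraic groups $\sigma\colon\prod SL_{5m_\nu}\to GL_n$.
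\end{prop}
\begin{proof}
Let $\rho(x_{ij}(a))=s_{ij}(a)u_{ij}(a)$ be the Jordan decomposition. On a nilpotent subgroup of $GL_n(\C)$, the semisimple and unipotent parts define homomorphisms with commuting images \cite[Ch.~7]{We}. Any two root subgroups of $\Gamma$ that are not opposite generate a nilpotent group. Hence the $s_{ij}(a)$ and the $u_{ij}(a)$ satisfy the Steinberg relations and define representations $\rho_s$ and $\rho_u$. Moreover, $s_{ij}(a)$ commutes with $u_{hl}(b)$ for $(h,l)\neq(j,i)$. It then commutes with $u_{ji}(b)=[u_{jl}(b),u_{li}(1)]$ as well. Thus $\rho=\rho_s\rho_u$.

The operator $\rho(x_{ij}(a))$ is a commutator of two operators that commute with it. It therefore has determinant one on each of its generalized eigenspaces, and so $s_{ij}(a)^{n!}=1$. Hence the abelian group $s_{ij}(\Lambda)$ has order at most $(n!)^n$. By the Steinberg relations, $I=\{a\mid s_{ij}(a)=1\}$ is a two-sided ideal independent of $i,j$, and $\rho_s$ factors through $\St_5(\Lambda/I)$.

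For a finite ring $S$, the kernel of $\St_5(S)\to GL_5(S)$ is central, by injective stability for $K_2$ \cite{vdK}. So the perfect group $\St_5(S)$ has center of finite index, and it is finite by Schur's theorem. There are only finitely many rings of order at most $(n!)^n$, so $|\rho_s(\Gamma)|$ is bounded in terms of $n$. As $\Gamma$ is finitely generated, there is a finite-index normal subgroup $\Delta$, independent of $\rho$, on which $\rho=\rho_u$.

The Zariski closure of $\rho_u(\Gamma)$ is generated by one-parameter unipotent groups. It is therefore connected and equal to the closure of $\rho(\Delta)$, which is reductive by Clifford's theorem. Its Lie algebra $\mathfrak h$ is generated by the elements $l_{ij}(a)=\log u_{ij}(a)$. These are additive in $a$ and satisfy the Steinberg relations for the Lie bracket. So $\mathfrak h$ is perfect, hence semisimple.

Extend the $l_{ij}$ linearly to $\Lambda\otimes\C$. They have a common kernel, which is an ideal; let $S$ be the finite-dimensional quotient algebra. We obtain a surjection onto $\mathfrak h$ from the Steinberg Lie algebra $\mathfrak{st}_5(S)$, which is a central extension of $\mathfrak{sl}_5(S)=[M_5(S),M_5(S)]$ by \cite{KL}. Since $\mathfrak h$ has trivial center, this gives a surjection $\mathfrak{sl}_5(S)\to\mathfrak h$ that is injective on each $e_{ij}\otimes S$.

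The matrices in $\mathfrak{sl}_5(S)$ with entries in the radical of $S$ form a nilpotent ideal, which maps to zero. So the radical is zero and $S=\prod M_{m_\nu}(\C)$. It follows that $\mathfrak h\simeq\mathfrak{sl}_5(S)=\bigoplus\mathfrak{sl}_{5m_\nu}(\C)$. A faithful module over this Lie algebra has dimension at least $5\sum m_\nu$. Let the $\phi_\nu$ be the projections to the factors of $S$, and obtain $\sigma$ by integrating the inclusion $\mathfrak h\subset\mathfrak{gl}_n$. Then $\rho_u=\sigma\circ(F_{\phi_1},\dots,F_{\phi_s})$.
\end{proof}

\noindent{\it Proof of Theorem 1.} Let $\Lambda$ be as in Theorem 2 and $\Gamma=\St_5(\Lambda)$. The group $\St_d(\Lambda)$ is finitely presented whenever $d\geq4$ and $\Lambda$ is finitely presented \cite{KM}. It has property $(T)$ whenever $d\geq3$ and $\Lambda$ is finitely generated \cite{EJ}.

For given $n$, Proposition \ref{P:St} involves only finitely many tuples $(m_\nu)$ and, up to conjugacy, finitely many $\sigma$. For each choice, the map sending $(\phi_\nu)$ to the class of $\sigma\circ(F_{\phi_\nu})|_\Delta$ is regular and invariant under conjugation of the $\phi_\nu$. It thus induces a morphism $\prod X^{\irr}_{m_\nu}(\Lambda)\to X_n(\Delta)$. The images of these morphisms cover the image of $X_n(\Gamma)$. By Lemma \ref{L:Res},
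$$
\varkappa(\Gamma,n)\leq\max\sum_\nu m_\nu^\alpha\leq(n/5)^\alpha .
$$

Conversely, let $5m\leq n$. Adding a trivial summand to $F_\phi$ gives a morphism $X_m(\Lambda)\to X_n(\Gamma)$. It is injective, because
$$
\tr F_\phi(x_{12}(a)x_{21}(1))=5m+\tr\phi(a).
$$
Take $m=k^L$, where $k$ is the largest prime with $5k^L\leq n$. For large $n$ we get $\varkappa(\Gamma,n)\geq m^\alpha$, and $m\sim n/5$ by the prime number theorem. \hfill$\Box$

\vskip2mm
\noindent{\it Proof of the Corollary.} By \cite{ST}, which builds on \cite{OA}, there is a non-elementary hyperbolic group without nontrivial finite quotients. Any two non-elementary hyperbolic groups have a common non-elementary hyperbolic quotient \cite{Ol}, so there is such a group $H$ with property $(T)$. By \cite[Corollary 1.2]{BO}, the finitely presented group $\Gamma$ fits into an exact sequence $1\to N\to G\to\Gamma\to1$ with $G$ hyperbolic and $N$ a quotient of $H$. The extension $G$ has property $(T)$. Finitely generated linear groups are residually finite, so every representation of $G$ is trivial on $N$. Hence $\varkappa(G,n)=\varkappa(\Gamma,n)$ for all $n$. \hfill$\Box$

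\section{Proof of Theorem 2}\label{S:T2}

We begin by writing down the relations behind Theorem 3. Fix an even integer $t\geq2$ and put
$$
r=2t+4,\qquad w=9t+16 .
$$
Let $k$ be a prime and $\zeta$ a primitive $k$-th root of unity. The unknowns are $k^{5t+8}$ operators $x(i,a)$, indexed by $i\in\F_k^t$ and $a\in\F_k^{2r}$. Those with a given $i$ form the {\it $i$-th block}.

For $0\leq j\leq2r$, let $\mathcal F_j$ be the Fourier transform in the first $j$ coordinates of $a$:
$$
(\mathcal F_jx)(a)=\sum_{a_1',\dots,a_j'\in\F_k}\zeta^{a_1a_1'+\dots+a_ja_j'}\,x(a_1',\dots,a_j',a_{j+1},\dots,a_{2r}).
$$
Put $x^0=x$ and $x^1=\mathcal F_{2r}x$. For $c\in\F_k^r$, let $M_c$ be the lower triangular unipotent $2r\times2r$ matrix whose $\nu$-th column is $(0,\dots,0,1,c_\nu,c_\nu^2,\dots)^T$, where $c_\nu=0$ for $\nu>r$. For $\tau=(\epsilon,j)\in\{0,1\}\times\{0,\dots,r\}$, define a function $y^\tau$ on $\Omega=\F_k^t\times\F_k^r\times\F_k^{2r}$ by
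$$
y^{\epsilon,0}(i,c,a)=x^\epsilon(i,M_ca),\qquad y^{\epsilon,j}=\mathcal F_j\,y^{\epsilon,0}.
$$
Each $y^\tau(i,c,a)$ is a linear combination of the members of the $i$-th block. Finally, identify $\Omega$ with $\F_k^{t+3r}$, and for $s,h\in\F_k^{t+2}$ put
$$
\xi(s,h)=\sum_{\nu=1}^{t+2}s_\nu\,(1,h_\nu,h_\nu^2,\dots,h_\nu^{t+3r-1})\in\Omega .
$$
The relations are
\begin{align}
[\,x(i,a),\,x(i,a')\,]&=0\qquad\text{for all }i,a,a', \tag{R1}\\
[\,y^\tau(\omega),\,y^{\tau'}(\omega+\xi(s,h))\,]&=0\qquad\text{for all }\tau,\tau',\omega,s,h. \tag{R2}
\end{align}
The relations (R1) are indexed by $\F_k^w$, and so are the relations (R2) for each fixed pair $\tau,\tau'$. We will prove the following in \S\ref{S:T3}.

\begin{thm}\label{T:Tri}
There is $k_0=k_0(t)$ such that, for every prime $k\geq k_0$, every solution of {\rm(R1)} and {\rm(R2)} in complex matrices is simultaneously triangularizable.
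\end{thm}

Our task is to encode these relations, for all $k$ at once, in finitely many equations between matrices of size not much larger than $k^{w/2}$. Since $\alpha<10/9$, we can choose a large integer $L$ and an even $t$ such that $u=\alpha L$ is an integer and
$$
u\leq5t+8,\qquad L\geq 9t/2+15 .
$$
Put $\ell=w/2+5$, so that $L\geq\ell+2$. We may assume that $k_0\geq4w$.

\vskip2mm
\noindent{\it Definable operators.} Let $\Lambda'$ be a finitely presented ring, and suppose that we are given an operator in each representation of $\Lambda'$. We call this operator {\it definable} if it is the action of a fixed element of a ring $\Lambda''$ of the following kind. The ring $\Lambda''$ is obtained from $\Lambda'$ by adding finitely many generators and relations, every representation of $\Lambda'$ extends uniquely to $\Lambda''$, and the extension does not enlarge the $\C$-algebra generated by the image.

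Finitely many such extensions can be made simultaneously or successively. Sums and products of definable operators are definable, and so is the inverse of one that is always invertible. Suppose that a definable operator $a$ is always diagonalizable. Then the equations $ab=ba$, $aba=a$, $bab=b$ have a unique solution $b=a^{\#}$, which is a polynomial in $a$. So $a^\#$ is definable, as is the spectral projection $[a=0]:=1-aa^\#$ onto the kernel of $a$.

\vskip2mm
\noindent{\it The ring $\Lambda_0$.} Take a central generator $\kappa$ and $L$ mutually commuting triples $D_i,E_i,F_i$, each satisfying
\begin{gather*}
[D,E]=E,\qquad [D,F]=-F,\\
EF=D(\kappa-D),\qquad FE=(D+1)(\kappa-D-1).
\end{gather*}
Let $\Lambda_0$ be obtained by further inverting $D_1+1$, $D_1D_2-\kappa$, and $\kappa-j$ for $1\leq j<k_0$.

The displayed relations hold, with $\kappa=k$, on the space $W_k$ with basis $e_0,\dots,e_{k-1}$ and
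$$
De_a=ae_a,\qquad Ee_a=e_{a+1},\qquad Fe_a=a(k-a)e_{a-1}\qquad(e_{-1}=e_k=0).
$$
In general, they say that $(E,\,2D-\kappa+1,\,F)$ is an $\mathfrak{sl}_2$-triple $(E,H,F)$ with Casimir element $(H+1)^2+4FE=\kappa^2$. So a representation is a direct sum of $L$-fold tensor products of irreducible $\mathfrak{sl}_2$-modules of a common dimension $k$, on which $\kappa=\pm k$. If $\kappa=-k$, then $D_1$ has eigenvalue $-1$, which is excluded. The remaining inverses exist precisely when $k$ is a prime and $k\geq k_0$. Thus the representations of $\Lambda_0$ are the direct sums of the $W_k^{\otimes L}$ for such $k$.

The operator $[P(\kappa,D_1,\dots,D_L)=0]$ is definable for every polynomial $P$ over $\Z$. In particular, $O_i=[D_i=0]$ and $Q_{ij}=[D_i-D_j=0]$ are definable. So is
$$
J_i=(1-E_i)^{-1}\,O_i\,\bigl(1-F_i(D_i(\kappa-D_i))^\#\bigr)^{-1},
$$
which acts on the $i$-th tensor factor as the matrix with all entries equal to $1$.

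\vskip2mm
\noindent{\it Arrays and the ring $\Lambda_1$.} An {\it array} on a vector space $V$ is an $\End\,V$-valued function $Y$ of at most $2\ell$ indices, each ranging over $[k]=\{0,\dots,k-1\}$. A {\it layout} declares each index to be a row index or a column index, with at most $\ell+1$ of each kind, and gives the indices of each kind distinct positions in $\{1,\dots,L\}$. It turns $Y$ into the operator
$$
\sum_ae_{a'}e_{a''}^T\otimes Y(a)\in\End(W_k^{\otimes L}\otimes V).
$$
Here $e_{a'}$ is the basis tensor having the row indices of $a$ in their positions and $0$ in the free positions, and $e_{a''}$ is formed likewise from the column indices.

Adjoin the $O_i$ and $J_i$ to $\Lambda_0$ as above, and fix a layout for $u$ indices. Let $\Lambda_1$ be obtained by adding generators $z,Z,X$, requiring $\kappa$ and $z$ to be central, and imposing
$$
ZO_1=O_1,\qquad ZE_1=zE_1Z,\qquad J_1ZJ_1=0,
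$$
together with $O_iX=X$ and $XO_j=X$ for the free row positions $i$ and the free column positions $j$. The first two relations say that $Z=z^{D_1}$. The third then says that $1+z+\dots+z^{k-1}=0$ on the subspace where $\kappa=k$. Hence the representations of $\Lambda_1$ are the direct sums of spaces $W_k^{\otimes L}\otimes V$ on which $z$ is a primitive $k$-th root of unity $\zeta$, and $X$ is the operator of an {\it arbitrary} array on $V$ with $u$ indices.

Consider now an array depending on these data. We call it {\it definable} if its operator, in some layout, is definable over $\Lambda_1$. Square brackets around an equation will denote its indicator function.

\begin{lemma}\label{L:Basic}
Definability does not depend on the layout. As long as no array has more than $2\ell$ indices, it is preserved by:

{\rm(i)} adding a dummy index, and summing over an index;

{\rm(ii)} multiplying by $\zeta^a$ for an index $a$, or by $[P=0]$ for a fixed polynomial $P$ over $\Z$ in $k$ and at most $\ell$ indices;

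{\rm(iii)} forming $\sum_bY(a,b)Y'(b,c)$, where each of $a,b,c$ is a group of at most $\ell$ indices.
\end{lemma}
\begin{proof}
Left multiplication by $J_j$ adds a dummy row index in a free position $j$. Left multiplication by $O_iJ_i$ sums over the row index in position $i$. So $O_iJ_iQ_{ij}J_j$ moves a row index from $i$ to $j$. Columns are treated symmetrically. Since $L\geq\ell+2$, we can thus rearrange positions at will.

To turn the column index in position $i$ into a row index, arrange that some position $j$ is free on both sides. The operator of the array then has the form $Y=Y_0\otimes e_0e_0^T$, with the second factor in position $j$. The equations $\tilde YE_j=E_j\tilde Y$ and $\tilde YO_j=Y$ have the unique solution $\tilde Y=Y_0\otimes1$. It lies in the $\C$-algebra generated by $Y$ and the image of $\Lambda_0$, so it is definable. The required operator is $\tilde YQ_{ij}J_iO_iJ_jO_j$. The opposite move is symmetric, and these moves connect all layouts. This proves the first assertion and (i).

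For (ii), make the relevant indices row indices and multiply on the left by $Z$ or by a spectral projection. Operation (iii) is a matrix product.
\end{proof}

\begin{lemma}\label{L:Ops}
Definable arrays with at most $w$ indices are closed under:

{\rm(i)} substituting for one index the value modulo $k$ of a fixed polynomial in the indices, with nonnegative integer coefficients;

{\rm(ii)} the Fourier transform in one index;

{\rm(iii)} the entrywise product $Y(a)Y'(a)$.
\end{lemma}
\begin{proof}
We have $2\ell-w=10$ spare indices. To {\it store} a function $g$ of the indices means to pass from $Y(a)$ to $Y(a)[s=g(a)]$, with a new index $s$. Summing over $s$ erases the stored value. Given indices $s',s''$, we store $s'+s''$ modulo $k$ by adding dummy indices $s,h$, multiplying by $[s+kh=s'+s'']$, and summing over $h$. Products modulo $k$ are stored in the same way. Proceeding one monomial at a time, we can store any polynomial as in (i) using four spare indices.

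(i) Add a new dummy index to take the place of the old one. Store the value $s$ of the polynomial, multiply by the indicator that the old index equals $s$, and sum over both of these.

(ii) To transform the index $a$, add a dummy index $b$, store $s=ab$ modulo $k$, multiply by $\zeta^s$, and sum over $s$ and $a$.

(iii) By adding dummy indices, which we set equal to $0$ at the end, we may assume that the arrays are $Y(a,b)$ and $Y'(a,b)$ with $a,b\in[k]^{w/2}$. Extend them by zero to all integer vectors. Fix $\theta\in\{0,1\}^{w/2}$, and for $c\in[k]^{w/2}$ write $\bar c=c+k\theta$. Imposing $a+b=\bar c$ and summing over $a$, one coordinate at a time, shows that $Y'(\bar c-b,b)$ is a definable array in $(b,c)$. Put
$$
P_1=|a|^2+2\,a\cdot b,\qquad P_2=|b-\bar c|^2,\qquad P_3=2\,a\cdot\bar c,
$$
so that
\begin{equation}\label{E:SOS}
P_1+P_2-P_3=|a+b-\bar c|^2 .
\end{equation}
Each $P_\nu$ is a sum over the coordinates of nonnegative terms. Both $P_1+P_2$ and $P_3$ are less than $k^3$, because $k\geq4w$.

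Let $\sigma,\sigma'$ be integers in $[0,k^3)$, each encoded by three indices in base $k$. By storing and erasing successive partial sums, we see that the arrays
$$
Y(a,b)\,[\sigma=P_1]\qquad\text{and}\qquad Y'(\bar c-b,b)\,[\sigma'=\sigma+P_2]
$$
are definable. This takes at most nine spare indices, and each equation used involves at most eight indices. Contract these two arrays over $(b,\sigma)$ by Lemma \ref{L:Basic}(iii). Then multiply by $[\sigma'=P_3]$, again using partial sums, and sum over $\sigma'$. By (\ref{E:SOS}), the result is
$$
\sum_bY(a,b)\,Y'(\bar c-b,b)\,[a+b=\bar c]=Y(a,\bar c-a)\,Y'(a,\bar c-a).
$$
Changing the index $c$ back to $b=\bar c-a$, one coordinate at a time, we obtain the product of $Y(a,b)Y'(a,b)$ with the indicator of $a+b-k\theta\in[k]^{w/2}$. It remains to sum over $\theta$.
\end{proof}

\noindent{\it Proof of Theorem 2.} Add $5t+8-u$ dummy indices to the array given by $X$, and call the result $x(i,a)$, identifying $[k]$ with $\F_k$. The triangular map $a\mapsto M_ca$ and the translation by $\xi(s,h)$ are composites of substitutions as in Lemma \ref{L:Ops}(i). So, by Lemmas \ref{L:Basic} and \ref{L:Ops}, the left-hand sides of (R1) and (R2) form finitely many definable arrays. Pass to a finitely presented extension of $\Lambda_1$ in which they are all given by elements, and let $\Lambda$ be the quotient by the ideal that these elements generate.

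The irreducible representations of $\Lambda$ are exactly the irreducible representations $W_k^{\otimes L}\otimes V$ of $\Lambda_1$ in which $x$ satisfies (R1) and (R2). In such a representation $x$ acts irreducibly on $V$, so $\dim V=1$ by Theorem \ref{T:Tri}. Conversely, if $\dim V=1$, the relations hold automatically. Thus $X_m^{\irr}(\Lambda)$ is nonempty precisely when $m=k^L$ with $k\geq k_0$ prime.

For such $m$, consider the closed subvariety of $R_m(\Lambda)$ consisting of the extensions of the standard action of $\Lambda_0$ on $W_k^{\otimes L}$. By Schur's lemma, it maps bijectively onto $X^{\irr}_m(\Lambda)$. Through the values of $z$ and $X$, it also maps bijectively onto $k-1$ copies of $\C^{k^u}$. Both maps are regular, so $\dim X^{\irr}_m(\Lambda)=k^u=m^\alpha$. \hfill$\Box$

\section{Proof of Theorem 3}\label{S:T3}

We keep the notation introduced before Theorem \ref{T:Tri}, and write $\Av$ for the uniform average over a finite set. The letters $K,K_0,K_1$ denote constants depending only on $t$. The letters $C,C_1$ denote positive constants depending only on $t$, $k$ and $m=\dim V$, and $C$ may change from line to line. It is essential that these constants depend neither on the solution $x$ nor on the point of $\cP$.

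For $1\leq j\leq r$, a {\it random $j$-cell} is the set $\{M_ca\mid a_1,\dots,a_j\in\F_k\}$, where $c$ and $a_{j+1},\dots,a_{2r}$ are chosen uniformly. In other words, it is a random coset of the span of the first $j$ columns of $M_c$.

\begin{lemma}\label{L:Sample}
Let $v$ be a function from $\F_k^{2r}$ to a Euclidean space, and let $K_0=(2r)^r$. For a random $j$-cell $S$,
$$
\Av_S\bigl\|\Av_{a\in S}v(a)\bigr\|^2\leq\|\Av v\|^2+K_0k^{-j}\Av\|v\|^2 .
$$
\end{lemma}
\begin{proof}
By Fourier expansion, it suffices to show that a nonzero linear form $\chi$ vanishes on the first $j$ columns of $M_c$ with probability at most $(2r/k)^j$. Let $\chi_\mu$ be its last nonzero coefficient. If $\mu\leq j$, then $\chi$ never vanishes on the $\mu$-th column. If $\mu>j$, then for each $\nu\leq j$ its value on the $\nu$-th column is a nonzero polynomial in $c_\nu$ of degree less than $2r$, and the $c_\nu$ are independent.
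\end{proof}

Until the end of Proposition \ref{P:Nil}, let $x$ be a solution of (R1) and (R2) on $V$ in which all $x(i,a)$ are {\it nilpotent}. By (R1), the family $S_i$ of all $y^\tau(i,c,a)$ with a given $i$ consists of commuting nilpotent operators. Define a function on $\cP$ by
$$
G_i=\sum_\tau\Av_{c,a}\,\delta^2_{y^\tau(i,c,a)} .
$$
The next lemma shows that this average controls the whole block, with a loss of only one power of $k$.

\begin{lemma}\label{L:Sat}
We have $\delta_{S_i}^2\leq Kk\,G_i+C$ on $\cP$.
\end{lemma}
\begin{proof}
We omit $i$ from the arguments of $x^\epsilon$. For $\epsilon=0,1$, let $\mathcal E_\epsilon=\Av_a\delta^2_{x^\epsilon(a)}$. This is the summand of $G_i$ with $\tau=(\epsilon,0)$. We first claim that there are $K_1\geq1$ and $C_1$ such that, at every point and for $1\leq j\leq r$,
\begin{equation}\label{E:Claim}
\|\nabla\mathcal E_\epsilon\|^2\leq4k^{-j}\mathcal E_\epsilon\quad\Longrightarrow\quad k^j\mathcal E_\epsilon<K_1G_i+C_1 .
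\end{equation}
Write $\mathcal E=\mathcal E_\epsilon$, $b=k^j$ and $v(a)=v_{x^\epsilon(a)}$. Then $\Av\|v\|^2=\mathcal E$ and $\nabla\mathcal E=-2\Av v$. Identify a $j$-cell $S$ with the family $(x^\epsilon(a))_{a\in S}$. Lemma \ref{L:Mono}(iii), Lemma \ref{L:Sample} and the hypothesis in (\ref{E:Claim}) give
$$
\mathcal E\leq\Av_S\bigl\langle v_S,\Av_{a\in S}v(a)\bigr\rangle\leq\bigl(\Av_S\delta_S^2\bigr)^{1/2}\bigl((1+K_0)\mathcal E/b\bigr)^{1/2}.
$$
So $b\mathcal E\leq(1+K_0)\Av_S\delta_S^2$. The Fourier transforms along the cells are the operators $y^{\epsilon,j}(i,c,a)$. Averaging Theorem \ref{T:UP} over the cells therefore yields
$$
\Av_S\delta_S^2\leq\eta\,b\mathcal E+\eta^{-1}G_i+C .
$$
Taking $\eta=1/(2+2K_0)$ proves (\ref{E:Claim}).

Now fix $p\in\cP$ and put $\Theta=K_1G_i(p)+C_1$. Let $p_0$ be any point with $G_i(p_0)\leq G_i(p)$, so that $\mathcal E(p_0)\leq\Theta$. For $j=1,\dots,r$, let $p_j$ be the projection of $p_{j-1}$ to the nonempty convex set $\{\mathcal E\leq k^{-j}\Theta\}$. This set is invariant under $\exp(\R y)$ for all $y\in S_i$. By Lemma \ref{L:Mono}(i), the projection increases none of the functions $G_i,\mathcal E_0,\mathcal E_1$.

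Suppose that $p_j\neq p_{j-1}$. Then $k^j\mathcal E(p_j)=\Theta\geq K_1G_i(p_j)+C_1$. By (\ref{E:Claim}), we have $\|\nabla\sqrt{\mathcal E}\|>k^{-j/2}$ at $p_j$. The function $\sqrt{\mathcal E}$ is convex, and $\log_{p_j}p_{j-1}$ is a positive multiple of its gradient. Hence
$$
k^{-j/2}\,d(p_{j-1},p_j)\leq\sqrt{\mathcal E(p_{j-1})}\leq\sqrt{k^{1-j}\Theta}.
$$
So $d(p_{j-1},p_j)\leq\sqrt{k\Theta}$ for every $j$.

Apply this procedure starting from $p$ with $\epsilon=0$, and then from the resulting point with $\epsilon=1$. We reach a point $p'$ with $d(p,p')\leq2r\sqrt{k\Theta}$ at which $\mathcal E_0,\mathcal E_1\leq k^{-r}\Theta$. Theorem \ref{T:UP}, applied to the entire block $S=(x(a))_a$ with $b=k^{2r}$ and $\eta=k^{-r}$, gives
$$
\delta_S(p')^2\leq k^r\mathcal E_0(p')+k^r\mathcal E_1(p')+C\leq2\Theta+C .
$$
Finally, all members of $S_i$ have norm at most $C$ on $Y_S$, so $\delta_{S_i}\leq\delta_S+C$ by Lemma \ref{L:Scale}. Combining these estimates proves the lemma.
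\end{proof}

\begin{prop}\label{P:Nil}
There is $k_0(t)$ such that, for $k\geq k_0(t)$, every solution consisting of nilpotent operators is simultaneously strictly triangularizable.
\end{prop}
\begin{proof}
Let $G=\Av_iG_i$. At a point $p\in\cP$, define $\Phi\colon\Omega\to T_p\cP$ by $\Phi(\omega)=\sum_\tau v_{y^\tau(\omega)}$. Let $\Omega_i\subset\Omega$ be the set of points with first component $i$, and let $\Phi_i$ be the average of $\Phi$ over $\Omega_i$. Then
$$
\nabla G=-2\Av\Phi,\qquad \Av\|\Phi\|^2\leq(2r+2)\,G .
$$
By Lemma \ref{L:Mono}(iii), $G_i\leq\langle v_{S_i},\Phi_i\rangle\leq\delta_{S_i}\|\Phi_i\|$. So Lemma \ref{L:Sat} gives
\begin{equation}\label{E:Block}
\|\Phi_i\|^2\geq\frac{G_i^2}{KkG_i+C}\geq\frac{G_i}{Kk}-C .
\end{equation}

For a function $\Psi\colon\Omega\to T_p\cP$, put
$$
\mathcal B(\Psi)=\Av_{\omega,s,h}\bigl\langle\Psi(\omega),\Psi(\omega+\xi(s,h))\bigr\rangle .
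$$
This quadratic form is diagonalized by the characters of $\Omega$. Averaging first over $s$, we see that its eigenvalue at a nontrivial character is the probability that a certain nonzero polynomial of degree less than $t+3r$ vanishes at all of $h_1,\dots,h_{t+2}$. This lies between $0$ and $\lambda=((t+3r)/k)^{t+2}$. Hence
\begin{equation}\label{E:Exp}
\|\Av\Psi\|^2\leq\mathcal B(\Psi)\leq\|\Av\Psi\|^2+\lambda\Av\|\Psi\|^2 .
\end{equation}

By (R2) and Lemma \ref{L:Mono}(ii), every term in the average defining $\mathcal B(\Phi)$ is nonnegative. Discard the terms whose two arguments lie in different sets $\Omega_i$, and apply (\ref{E:Exp}) twice:
$$
k^{-t}\Av_i\|\Phi_i\|^2\leq\sum_i\mathcal B(\mathbf 1_{\Omega_i}\Phi)\leq\mathcal B(\Phi)\leq\tfrac14\|\nabla G\|^2+(2r+2)\lambda\,G .
$$
Choose $k_0(t)$ so that $(2r+2)\lambda\leq1/(2Kk^{t+1})$ for all $k\geq k_0(t)$. This is possible because $\lambda$ is a constant multiple of $k^{-t-2}$. Using (\ref{E:Block}), we obtain
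$$
\frac{G}{2Kk^{t+1}}\leq\tfrac14\|\nabla G\|^2+C\qquad\text{on }\cP .
$$

Fix $p_0\in\cP$, and let $p$ minimize the proper function $G+d(\cdot,p_0)$. Then $\|\nabla G(p)\|\leq1$, so $G(p)\leq C$. It follows that $\delta_{x(i,a)}(p)\leq C$, and hence $\|x(i,a)\|_p\leq C$, for all $i,a$. Thus every product of $l\geq1$ of the operators $x(i,a)$ has trace at most $\sqrt m\,C^l$ in absolute value.

The constant $C$ does not depend on $x$, and every scalar multiple of $x$ is again a solution. So all these traces vanish. The algebra spanned by the products therefore consists of nilpotent operators, and so it is strictly triangularizable.
\end{proof}

\noindent{\it Proof of Theorem \ref{T:Tri}.} Let $k\geq k_0(t)$. It suffices to show that an irreducible solution $x$ on a space $V$ has $\dim V=1$. Fix $i$, and let $V=\bigoplus V_\mu$ be the decomposition into joint generalized eigenspaces of the $i$-th block. Here each $\mu$ is a function $\F_k^{2r}\to\C$.

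Suppose that there is more than one summand. By irreducibility, there are $i'\neq i$ and $\mu\neq\mu'$ such that some member of the $i'$-th block has a nonzero component $V_{\mu'}\to V_\mu$. Taking a suitable matrix entry of this component of $x(i',a)$, we obtain a nonzero function $\beta\colon\F_k^{2r}\to\C$. Define $2\times2$ matrices by
$$
\tilde x(i,a)=(\mu-\mu')(a)\,e_{12},\qquad \tilde x(i',a)=\beta(a)\,e_{21},
$$
and let all other blocks of $\tilde x$ be zero.

We check that $\tilde x$ is a solution. The only relations in question are those saying that a linear combination $y$ of the $i$-th block commutes with a linear combination $y'$ of the $i'$-th block. If the corresponding matrix $\tilde y$ is nonzero, then $y$ has different eigenvalues on $V_\mu$ and $V_{\mu'}$. Since $y'$ commutes with $y$, its component $V_{\mu'}\to V_\mu$ vanishes, so $\tilde y'=0$. Thus $\tilde x$ is a solution consisting of nilpotent matrices. It is not triangularizable, which contradicts Proposition \ref{P:Nil}.

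Hence every $x(i,a)$ has a single eigenvalue. Subtracting these scalars preserves the relations and irreducibility, so Proposition \ref{P:Nil} gives $\dim V=1$. \hfill$\Box$

\vskip2mm
\noindent{\it Proof of Theorem 3.} Choose an even $t$ with $(9t+16)/(5t+8)\leq9/5+\varepsilon$. Given $N$, let $k$ be the least prime with $k\geq k_0(t)$ and $k^{5t+8}\geq N$. By Bertrand's postulate, $k^{5t+8}=O_\varepsilon(N)$. Set all but $N$ of the unknowns equal to zero in (R1) and (R2). The number of relations is $O_\varepsilon(k^{9t+16})=O_\varepsilon(N^{9/5+\varepsilon})$, and Theorem \ref{T:Tri} applies. \hfill$\Box$

\vskip2mm
\noindent{\bf Remark 6.4.} The bound $10/9$ in Theorems 1 and 2 is $2$ divided by the exponent $9/5$ in Theorem 3, and we have not tried to optimize it. We do not know whether finitely presented groups realize exponents arbitrarily close to $2$. We also make no claim that our groups are linear, so Theorem 1 does not address the conjecture in \cite{R1} on linear groups with property $(T)$.

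\end{document}
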